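# Ground state and currents of the dilute O(1) loop model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Garbali and Nienhuis on the ground state of the dilute O(1) loop model with two open boundaries, a model which contains critical site percolation on a strip. The components are Laurent polynomials of minimal degree, the fully nested ones are explicit products, and their sum is a determinant. We also compute all boundary-to-boundary currents without the assumption made by Fehér and Nienhuis, and deduce the exact density of crossing clusters on triangular lattice strips of every width.

## 1. Introduction

We study two quantities in the dilute O(1) loop model [1] on a strip with open boundaries: the ground state of the transfer matrix, and the current carried by the paths which join the two boundaries. The first is the law of the connections at the end of a half-infinite strip. The second is an observable of the full strip. At special values of the spectral parameters, the paths are the interfaces of critical site percolation on the triangular lattice.

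For the dense O(1) model, which describes bond percolation, Di Francesco and Zinn-Justin [2] showed that the inhomogeneous ground state is a polynomial of small degree. Open boundaries were treated in [3, 4]. Garbali and Nienhuis [5] carried this programme over to the dilute model. They conjectured that the fully nested component contains only the factors forced by the exchange relations. Their construction of the other components rests on this conjecture, as do the degree and the sum rule in [6]. We prove it for every width in Theorem 1.

As in Cantini's work on the dense model [4], we build the solution from a recursion in the width. We interpolate separately in the two boundary parameters. Each interpolant satisfies all the exchange relations but one, and the main step is to show that the two coincide.

The current was considered for the dense model by de Gier, Nienhuis and Ponsaing [8]. For the dilute model, Fehér and Nienhuis [7] derived closed expressions under an unproved technical assumption. Theorem 2 determines these currents unconditionally. Its proof uses the observable of Hongler and Smirnov [9], written with a disorder as in [10]. We extend it to rhombi and boundary triangles in the manner of [11, 12]. As a corollary, $n$ columns of the triangular lattice carry exactly $1/(2n+2)$ open crossing clusters per unit length.

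## 2. Link pattern representation of the dilute Temperley–Lieb algebra

Throughout, $\lambda=\pi/3$ and $b=\sqrt3/2$. In a *link pattern* of width $L$, each of $L$ sites is empty, or is joined to another site or to one of the two boundaries, without crossings. We write $\bullet$ for an empty site, "$)$" for a site linked to the left and "$($" for a site linked to the right. Let $V_L$ be the span of the $3^L$ patterns, and let $|\xi|$ be the sum of the components of $\xi\in V_L$.

Operators act by attaching tiles below a pattern. Closed loops, and paths with both ends on the boundaries, are erased.

The Baxterised operator $\check R_i(u)$ attaches to sites $i,i+1$ a rhombus whose left and right corners have angle $u$. Its weights are as follows.

| tile | weight |
|---|---|
| empty, or one line joining opposite sides | $\sin u$ |
| one arc joining adjacent sides | $b$ |
| two arcs around the corners of angle $u$ | $\sin(2\lambda-u)$ |
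| two arcs around the other corners | $\sin(u-\lambda)$ |

The last two weights add up to $\sin u$. Hence $R_i(u)=\check R_i(u)/(\sin u+b)$ preserves $|\cdot|$. Its poles are at $u=-\lambda$ and $u=-2\lambda$ modulo $2\pi$.

If the first site is empty, the operator $\beta_\ell$ links it to the left boundary. If it is occupied, $\beta_\ell$ attaches its link to the left boundary and leaves the site empty. We define $\beta_r$ likewise at the last site, and drop the subscript in statements valid on both sides. Since $\beta^3=\beta$, the eigenprojectors of $\beta$ are $\Pi_\pm=\frac12(\beta^2\pm\beta)$ and $\Pi_0=1-\beta^2$.

With $c_\pm=\cos(u\pm\lambda)$, the boundary operator is
$$\check K(u;\gamma)=k_0+k_1\beta+k_2\beta^2,\qquad k_0=\gamma^2-c_+^2,\quad k_1=2b\gamma\sin u,\quad k_2=-2bc_+\sin u .$$
It attaches a triangle of apex angle $2u$ with its base on the boundary. The empty triangle has weight $k_0+k_2$, and a line joining its two sides has weight $k_0$. One or two lines ending on the boundary have weight $k_1$ or $k_2$. Put
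$$a(u,\gamma)=k_0+k_1+k_2=(\gamma-c_+)(\gamma+c_-).$$
Then $a(u,\cos\theta)=(\sin(u-\theta)+b)(\sin(u+\theta)+b)$ and $a(u,-\gamma)=a(-u,\gamma)$. The normalised operator $K=\check K/a$ is
$$K(u;\gamma)=\Pi_++\frac{\gamma+c_+}{\gamma+c_-}\Big(\Pi_0+\frac{\gamma-c_-}{\gamma-c_+}\,\Pi_-\Big). \tag{1}$$

Up to scalars, these are the weights of [1, 12, 13] at loop weight one, as listed in additive form in [5] with $\zeta=1/\gamma$. We take from there the Yang–Baxter equation for $R$ and the reflection equation
$$R(u-v)K(u)R(u+v)K(v)=K(v)R(u+v)K(u)R(u-v), \tag{2}$$
in which $R$ acts on the two sites next to the boundary.

### 2.1. Transfer matrix and exchange relations

Let $\theta_1,\dots,\theta_L$ be the parameters of the sites, and $\theta_0,\theta_{L+1}$ those of the boundaries. We write
$$z_j=e^{\mathrm i\theta_j},\qquad y_j=2\cos\theta_j,\qquad y_j^\pm=2\cos(\theta_j\pm\lambda).$$
Site $j$ is drawn as an edge of direction $z_j$. These edges form a *cut* with vertices $x_0,\dots,x_L$.

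The transfer matrix $T(u)$ attaches two rows of rhombi below the cut. Their remaining sides, which we call *rungs*, have direction $e^{\mathrm iu}$ in the upper row and $e^{\mathrm i(\pi-u)}$ in the lower row. The double row is closed by the triangles $\check K_r(u;\cos\theta_{L+1})$ and $\check K_\ell(\pi-u;\cos\theta_0)$.

The $2L+2$ rungs form a ring. The total weight of a tile depends only on whether its two rungs have the same occupation. Summing over this Ising ring, we find that every column of $T$ has sum $A+B$, where
$$A=\prod_{j=0}^{L+1}a(u,\cos\theta_j),\qquad B=\prod_{j=0}^{L+1}a(-u,\cos\theta_j).$$

We call the parameters *physical* if $u\pm\theta_j\in[\lambda,2\lambda]$ for $0\le j\le L+1$. Then $T/(A+B)$ is stochastic. The occupations of the sites perform a random walk on $(\mathbb Z/2)^L$ whose steps have full support, so the empty pattern can be reached from any pattern in one step.

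There is therefore a unique stationary law $P_L$, the ground state. It is a rational function of the $z_j$, regular at every physical point, and it gives probability $2^{-L}$ to each occupation of the sites.

For $1\le i<L$ let $s_i$ exchange $\theta_i$ and $\theta_{i+1}$. Let $s_0$ and $s_L$ change the signs of $\theta_1$ and $\theta_L$ respectively. Put
$$S_0=K_\ell(-\theta_1;\cos\theta_0),\qquad S_i=R_i(\theta_i-\theta_{i+1}),\qquad S_L=K_r(\theta_L;\cos\theta_{L+1}).$$
The matrices $T(u)$ commute, and the local equations allow each $S_i$ to be pushed through a double row [14, 5]. Hence $P_L$ is independent of $u$ and satisfies
$$\Xi(s_i\theta)=S_i\,\Xi(\theta),\qquad 0\le i\le L. \tag{3}$$
By a *solution* we mean a rational $V_L$-valued function satisfying (3). The left–right mirror image acts by $\theta_j\mapsto-\theta_{L+1-j}$ and preserves the system.

### 2.2. Boundary fusion

Let $\Phi:V_{L-1}\to V_L$ add a site next to the boundary, in the state "empty plus linked to that boundary". Let $M:V_L\to V_{L-1}$ remove that site and attach its link, if any, to the boundary. Then $M\Phi=2$ and $\Phi M=2\Pi_+$. The following is a form of the boundary recursion of [7].

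**Lemma 1.** *Let $\gamma=\cos(v+2\lambda)$ and $\gamma'=\cos(v+\lambda)$. Then*
$$R(u+v)K(u;\gamma)R(u-v)\,\Phi=\Phi\,K(u;\gamma'),$$
$$M\,R(u-v)K(u;\gamma)R(u+v)=K(u;\gamma')\,M .$$

The computation is given in Appendix A.

We call a pair of complex numbers $(\theta_0,\theta_{L+1})$ *admissible* if
$$\theta_0\notin\tfrac\pi6\mathbb Z,\qquad \theta_{L+1}+\theta_0\notin\lambda\mathbb Z,\qquad \theta_{L+1}-\theta_0\notin\{0,\lambda\}+\pi\mathbb Z .$$
It will matter later that the difference $2\lambda$ is allowed.

**Lemma 2.** *Fix admissible boundary parameters, and let $\Xi\ne0$ be a solution.*

1. *For $L\ge1$, the leading Laurent coefficient of $\Xi$ at $\theta_1=\theta_0+2\lambda$ is $\Phi_\ell\,\Xi'$, where $\Xi'$ is a solution of width $L-1$ with boundary parameters $(\theta_0+\lambda,\theta_{L+1})$.*
2. *The sum $|\Xi|$ is not identically zero.*

*Proof.* We can change the sign of $\theta_1$ by moving the first site to the right end, reflecting it there and moving it back. Let $U$ be the corresponding operator. Then (3) gives $\Xi=K_\ell(\theta_1;\cos\theta_0)\,U\,\Xi$.

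By (1) and admissibility, both operators are regular at $\theta_1=\theta_0+2\lambda$, and the first equals $\Pi_+$ there. So the leading coefficient has the form $\Phi_\ell\Xi'$ with $\Xi'\neq0$.

The map $\Phi_\ell$ is injective and commutes with operators acting on the other sites. Thus $\Xi'$ satisfies the bulk equations and the right boundary equation. The left boundary equation follows from Lemma 1 with $u=-\theta_2$ and $v=-\theta_1$.

Only the cosines of the boundary parameters enter (3). We may therefore replace the new pair by $(-\theta_0-\lambda,-\theta_{L+1})$, which is again admissible. The second claim follows by induction from $V_0=\mathbb C$. $\square$

## 3. The ground state

### 3.1. Determinant expression

Put $Z_0=1$ and, with the integrals taken over a large circle,
$$Z_L=\det_{0\le i,j\le L-1}\ \oint\frac{\mathrm dt}{2\pi\mathrm i}\,\frac{t^{2i}\prod_{k=0}^{L+1}(t+y_k)}{(t^3-3t)^{j+1}} . \tag{4}$$
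This is a symmetric polynomial in $y_0,\dots,y_{L+1}$, of degree at most $L$ in each variable.

**Example 1.** In terms of the elementary symmetric polynomials $E_k$ of the $y_j$, we have $Z_1=E_1$ and $Z_2=E_1(E_2+3)$.

**Proposition 1.** *Let $\theta_0=\theta-\lambda$, $\theta_1=\theta+\lambda$ and $y=2\cos\theta$. Then*
$$Z_L(y_0,y_1,y_2,\dots,y_{L+1})=\prod_{j=2}^{L+1}(y+y_j)\;Z_{L-1}(y,y_2,\dots,y_{L+1}).$$

*Proof.* Let $C(t)=t^3-3t$, and let $\tau(f)\in\mathbb C[c]$ be the coefficient of $t^2$ in the remainder of $f$ modulo $C(t)-c$. Put $g=\prod_k(t+y_k)$. Then (4) is the determinant of the map $H\mapsto\tau\big(g(t)H(t^2)\big)$ on polynomials of degree less than $L$.

With $\tilde g=\prod_{j\ge2}(t+y_j)$, the specialisation gives $g=(t^2+yt+y^2-3)\tilde g$. Consequently
$$(t^2-y^2)\,g=\big(C(t)-C(y)\big)(t+y)\,\tilde g .$$
In the bases $\{1,(t^2-y^2)t^{2i}\}$ and $\{1,(c-C(y))c^j\}$ the map is thus block triangular. One block has determinant $Z_{L-1}$. The other is the value of $\tau(g)$ at $c=C(y)$, which is $\tilde g(y)$. $\square$

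This is the recursion which was solved by other determinants in [6].

### 3.2. Degree and sum rule

**Theorem 1.** *The components $\psi_\sigma$ of $\Psi_L=2^LZ_LP_L$ are Laurent polynomials in $z_0,\dots,z_{L+1}$ with no common factor, and all their exponents lie between $-L$ and $L$. The fully nested components are*
$$\psi_{)\cdots)}=\prod_{1\le i<j\le L+1}(y_i^-+y_j),\qquad \psi_{(\cdots(}=\prod_{0\le i<j\le L}(y_i+y_j^+). \tag{5}$$

**Remark 1.** Equation (5) is the conjecture of [5]. The sum rule follows at once: in the coprime normalisation, the components with any prescribed occupation add up to $Z_L$.

We begin with the smallest case, which also starts the induction.

**Example 2** ($L=1$). Take
$$\psi_\bullet=y_0+y_1+y_2,\qquad \psi_{)}=y_1^-+y_2,\qquad \psi_{(}=y_0+y_1^+ .$$
Since $\psi_\bullet=\psi_)+\psi_($, this vector is annihilated by $\Pi_-$ at both boundaries, and (3) follows from (1). Its sum is $2Z_1$, so it equals $\Psi_1$ by Lemma 2.

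*Proof of Theorem 1.* Let $L\ge2$ and assume the theorem for smaller widths. For $v$ in the set $\mathcal V=\{\pm\theta_1,\dots,\pm\theta_L\}$ put
$$p(v)=2\cos(v-2\lambda),\qquad q(v)=2\cos(v+2\lambda).$$

*Step 1: values at the nodes.* Lemma 2 and Proposition 1 show that $\Psi_L$ is regular at $y_0=p(\theta_1)$, with
$$\Psi_L\big|_{y_0=p(\theta_1)}=\prod_{j=2}^{L+1}(y_1^-+y_j)\;\Phi_\ell\,\Psi_{L-1}(\theta_1-\lambda,\theta_2,\dots,\theta_{L+1}). \tag{6}$$
The operators $S_1,\dots,S_L$ do not involve $y_0$. Hence the value $\Psi^\ell_v$ of $\Psi_L$ at $y_0=p(v)$ exists for every $v\in\mathcal V$.

To obtain it, we start from (6) with the parameter $v$ at the first site. If $v=\theta_j$, we move that site to position $j$. If $v=-\theta_j$, we move it to the right end, reflect it, and move it back to position $j$.

We claim that $\Psi_v^\ell$ is a polynomial of degree at most $L$ in $y_{L+1}$. This is clear for $v=\theta_j$.

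For $v=-\theta_j$, let $\xi$ be the vector just before the reflection. By (1), $K_r(v;\gamma)$ is bounded as $\gamma=y_{L+1}/2$ tends to infinity, and it has two simple poles. The pole at $\gamma=-\cos(v-\lambda)$ is cancelled by the prefactor in (6). The other is at $\gamma=-\gamma_0$, where $\gamma_0=p(v)/2$. We must show that $\Pi_-\xi=0$ there, with $\Pi_-$ taken at the right boundary.

Fix a generic number $v$ and set $\gamma=-\gamma_0$. As a function of the other $L-1$ site parameters $\vartheta_k$, the vector $\xi$ satisfies their bulk equations. The first of them is reflected by $K_\ell(-\vartheta_1;\gamma_0)$. The last is reflected by $R(u+v)K_r(u;-\gamma_0)R(u-v)$ with $u=\vartheta_{L-1}$.

Let $\Sigma$ multiply a pattern by $-1$ for each occupied site. It commutes with the $R_i$, and
$$\Sigma K(u;\gamma)\Sigma=\frac{a(-u,\gamma)}{a(u,\gamma)}\,K(u;-\gamma).$$
At both boundaries the scalar that arises is $a(\vartheta,\gamma_0)/a(-\vartheta,\gamma_0)$, where $\vartheta$ is the parameter being reflected. By the second identity of Lemma 1, the vector
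$$\eta=\prod_k a(\vartheta_k,\gamma_0)\;M_r\Sigma\xi$$
is therefore a solution of width $L-1$. Its boundary parameters may be taken to be $(-v-\lambda,\,-v+\lambda)$, an admissible pair.

Now $|\Sigma\Phi_\ell\,\cdot|=0$, and the $R_i$ and $M_r$ preserve sums. Hence $|\eta|=0$, and Lemma 2 gives $\eta=0$. Thus $\Pi_-\xi=\frac12\Sigma\Phi_rM_r\Sigma\xi=0$, which proves the claim.

By mirror symmetry, the value $\Psi^r_v$ of $\Psi_L$ at $y_{L+1}=q(v)$ exists and is a polynomial of degree at most $L$ in $y_0$.

*Step 2: two interpolants.* Define
$$I^\ell=\sum_{v\in\mathcal V}\Psi^\ell_v\prod_{v'\ne v}\frac{y_0-p(v')}{p(v)-p(v')}, \tag{7}$$
and define $I^r$ likewise from the $\Psi_v^r$. Since $\mathcal V$ is invariant, $I^\ell$ satisfies (3) for $i\ne0$, and $I^r$ satisfies it for $i\ne L$. As $Z_L$ has degree at most $L<2L$ in $y_0$, we have $|I^\ell|=2^LZ_L$.

On the component $)\cdots)$, the equations (3) with $i\neq0$ are scalar. Their multipliers are $(y_{i+1}^-+y_i)/(y_i^-+y_{i+1})$ for $i<L$, and $(y_L^++y_{L+1})/(y_L^-+y_{L+1})$ for $i=L$.

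The first product in (5) satisfies the same equations. By (6) it agrees with this component at one node, and hence at all nodes. It is therefore the $)\cdots)$ component of $I^\ell$.

*Step 3: comparison on the grid.* We show that
$$\Psi^\ell_v\big|_{y_{L+1}=q(v')}=\Psi^r_{v'}\big|_{y_0=p(v)}\qquad\text{unless } v=v'=-\theta_j \text{ for some } j. \tag{8}$$

If $v=v'=\theta_j$, no reflection is used on either side. Both sides vanish through the prefactor in (6) and its mirror image.

If $v=\theta_1$ and $v'=\theta_L$, we apply (6) and its mirror image in the two possible orders. Both sides are multiples of $\Phi_\ell\Phi_r\Psi_{L-2}$, whose sum is nonzero. Both have sum $2^LZ_L$, so they are equal.

Every other case with $v'\ne\pm v$ is reached from this one by exchanging sites, reflecting $v$ at the right boundary and reflecting $v'$ at the left boundary. These operators are regular at $(y_0,y_{L+1})=(p(v),q(v'))$, and they act in the same way on both sides. This proves (8).

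*Step 4: the interpolants coincide.* The difference $I^\ell-I^r$ has degree less than $2L$ in each of $y_0,y_{L+1}$. By (8),
$$I^\ell-I^r=G\,\prod_{j=1}^L\big(y_0-p(\theta_j)\big)\big(y_{L+1}-q(\theta_j)\big),$$
where $G$ has degree less than $L$ in each variable. No monomial on the left has degree greater than $L$ in both variables. Hence $G=G_1(y_0)+G_2(y_{L+1})$. By (8) again,
$$G_1\big(p(-\theta_j)\big)+G_2\big(q(-\theta_k)\big)=0\qquad(j\ne k). \tag{9}$$
For $L\ge3$, these equations force each of $G_1,G_2$ to take a single value at $L$ points. Both are then constant, and $G=0$.

For $L=2$, write $G=\delta y_0+\delta'y_3+\delta''$. By (9), $\delta'$ is a nonzero scalar multiple of $\delta$. The coefficient of $y_0^3$ in $I^\ell$ is $(y_3+y_1^-)(y_3+y_2^-)\delta$, so the right boundary equation gives
$$(y_3+y_2^+)\,\delta(s_2\theta)=(y_3+y_2^-)\,K_r(\theta_2;y_3/2)\,\delta(\theta).$$
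Since $\delta$ does not depend on $y_3$, equation (1) implies $\Pi_\pm\delta=0$, that is, $\beta_r\delta=0$. In the same way $\beta_\ell\delta'=0$.

The common kernel of $\beta_\ell$ and $\beta_r$ on $V_2$ is one-dimensional. It is spanned by the vector with coefficient $1$ on the patterns $))$ and $(($, coefficient $-1$ on $)($ and $()$, and $0$ elsewhere. By Step 2, the $))$ component of $I^\ell$ does not depend on $y_0$. Hence $\delta=\delta'=0$, and (9) gives $\delta''=0$.

Thus $I^\ell=I^r$ satisfies all of (3) and has sum $2^LZ_L$. By Lemma 2 it equals $\Psi_L$. This proves (5) and the degree bounds in $y_0$ and $y_{L+1}$.

*Step 5: the site variables.* In Appendix B we check that (7) is a Laurent polynomial in $z_1,\dots,z_L$ with exponents between $-L$ and $L$.

Finally, a common factor of the components would divide both (5) and $Z_L$. The zeros of (5) lie on hyperplanes $\pm\theta_i\pm\theta_j=2\lambda$. By symmetry and Proposition 1, $Z_L$ vanishes identically on none of them. $\square$

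## 4. Currents and crossing clusters

### 4.1. Evaluations

We now take physical parameters on the doubly infinite strip. A *crossing path* joins the two boundaries. For vertices $x,x'$, the current $J(x,x')$ is the expected number of crossing paths that separate them. A path counts $+1$ if $x$ lies above it and $-1$ otherwise. Put
$$W=\sum_{j=0}^{L+1}\cos\theta_j .$$

**Theorem 2.** *On every cut between two double rows,*
$$J(x_j,x_{j-1})=\frac{\sqrt3}{2}\,\frac{\sin\theta_j}{W}.$$
*For every rung with upper end $x$ and lower end $x'$,*
$$J(x,x')=\frac{\sqrt3}{2}\,\frac{\sin u}{W}\,\frac{A-B}{A+B}.$$

**Example 3.** For $L=1$, Example 2 gives directly
$$J(x_1,x_0)=\frac{(y_1^-+y_2)(y_0+y_1^-)-(y_0+y_1^+)(y_1^++y_2)}{2Z_1^2}=\frac{\sqrt3\sin\theta_1}{Z_1},$$
and $Z_1=2W$.

**Corollary 1.** *Consider site percolation with $p=\frac12$ on $n$ consecutive lines of the triangular lattice with unit spacing. The mean number of open clusters joining the two outer lines is $1/(2n+2)$ per unit length.*

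*Proof.* Take $L=n-1$, $u=\pi/2$ and all $\theta_j=\pi/6$. Every rhombus splits into two equilateral triangles. At the boundaries $k_0=0$ and $k_1=k_2$. The paths are then the interfaces of a uniform colouring of the vertices.

Here $B=0$ and $W=(n+1)b$, so there are $1/(n+1)$ crossing paths per unit length. They separate consecutive crossing clusters, whose colours alternate. $\square$

As $n\to\infty$, the density multiplied by the width tends to the known constant $\sqrt3/4$ [15, 9].

### 4.2. A disorder observable

We work with generic real parameters. A *patch* is one of the tiles $S_i$, or the double row $T/(A+B)$. It lies between an upper cut with parameters $\theta$ and a lower cut with parameters $\theta'$.

A configuration consists of a link pattern $\sigma$ above the patch, a filling of the patch with weight $w$, and a link pattern $\sigma'$ below it. We give it the real weight
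$$2^L\,P_\sigma(\theta)\,w\,P_{\sigma'}(-\theta').$$
By stationarity and (3), summing over the patch together with one half-strip reproduces the ground state on the opposite cut.

Let $\langle\cdot\rangle$ be the weighted sum over configurations whose occupations match on every edge. For a double row with physical parameters, this is the expectation in the infinite strip. Let $\langle\cdot\rangle_e$ be the sum over configurations which match everywhere except on the edge $e$. In these, one path starts at $e$ and ends on a boundary.

For a vertex, or for the path starting at $e$, put
$$h=\tfrac12\big(\#\{\text{crossing paths below it}\}-\#\{\text{crossing paths above it}\}\big).$$
Only the crossing paths of the finite configuration are counted. Then $J(x,x')=\langle h(x)-h(x')\rangle$.

Let $f=h+\mathrm ib$ if the path from $e$ ends on the left, and $f=h$ if it ends on the right. For an oriented edge with direction $d_e\in\mathbb C$, define
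$$\omega(e)=\operatorname{Re}\big(d_e\langle f\rangle_e\big).$$

**Lemma 3.** *The sum of $\omega$ around every rhombus is zero. For a triangle $K(u;\gamma)$ with apex $o$, upper vertex $x_+$ and lower vertex $x_-$,*
$$\omega(x_-o)+\omega(ox_+)=-\gamma J(x_+,x_-)\qquad\text{on the right},$$
$$\omega(x_+o)+\omega(ox_-)=2bm\sin u-\gamma J(x_+,x_-)\qquad\text{on the left},$$
*where $m$ is the common value of $\langle1\rangle_e$ on its two sides.*

A proof is given in Appendix C.

*Proof of Theorem 2.* For either cut $C$ of a patch put
$$\Omega(C)=\cos\theta_0\,\langle h(x_0)\rangle+\sum_{j=1}^L\omega(x_{j-1}x_j)+\cos\theta_{L+1}\,\langle h(x_L)\rangle .$$

We first show that $\Omega(C)=W\langle h(x_0)\rangle+\phi(\theta)$, where $\phi$ depends only on the parameters of the cut. Consider the crossing paths which do not meet $C$. They all lie on the side of $C$ containing the patch, and they contribute equally to every $h$ in $\Omega(C)$.

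Their weighted number is the same in $\langle\cdot\rangle$ and in each $\langle\cdot\rangle_e$ with $e\in C$, because the occupation of the opposite half-strip is uniform. They therefore cancel in $\Omega(C)-W\langle h(x_0)\rangle$. What remains is determined by the two link patterns at $C$, and these have weights $P(\theta)$ and $P(-\theta)$.

Let primes refer to the lower cut. Summing Lemma 3 over the patch gives
$$W\,J(x_0,x_0')+\phi(\theta)-\phi(\theta')=2bm\sin u_\ell. \tag{10}$$
Here $u_\ell$ is the argument of the left triangle, and the right side is zero if there is no such triangle.

For $S_1,\dots,S_L$ we have $x_0=x_0'$. Hence $\phi$ is invariant under all signed permutations, and it drops out of (10) for every patch. For $S_0$ we have $m=1$. For the double row, a disorder on a rung makes the Ising ring antiperiodic, so $m=(A-B)/(A+B)$. Thus
$$J(x_0,x_0')=-\frac{2b\sin\theta_1}{W}\ \text{ for }S_0,\qquad J(x_0,x_0')=\frac{2b\sin u}{W}\,\frac{A-B}{A+B}\ \text{ for }T. \tag{11}$$

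Now fix $j\ge1$ and let
$$D(\theta)=J(x_j,x_0)-\frac bW\sum_{k=1}^{j}\sin\theta_k .$$
The tiles $S_i$ with $i\ne0,j$ move neither $x_0$ nor $x_j$, so $D$ is invariant under these $s_i$. By (11) it is also invariant under $s_0$.

The $s_i$ with $i\ne j$ generate every change of signs, so $D(-\theta)=D(\theta)$. Reflecting the strip in a horizontal line gives $D(-\theta)=-D(\theta)$. Hence $D=0$, which is the first formula.

It follows that across a double row $J(x_j,x'_j)=J(x_0,x'_0)$ for all $j$. Let $o_j$ be the vertex between $x_j$ and $x_j'$, and put
$$\mu(\theta)=J(x_j,o_j)-J(o_j,x_j').$$
For $i\neq j$, pushing $S_i$ through the double row leaves these two rungs in place and preserves the weight of each way in which they can be connected. So $\mu$ is invariant under $s_i$, and is therefore even. Horizontal reflection shows that it is also odd.

Each rung thus carries half of the second current in (11). Both formulas extend by continuity to all physical parameters. $\square$

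## Appendix A. Proof of Lemma 1

For the given $\gamma$, equation (1) yields $K(-v;\gamma)=\frac12\Phi M$. Replace $v$ by $-v$ in (2). Both identities then hold with $K(u;\gamma')$ replaced by
$$K'=\tfrac12M\,R(u+v)K(u;\gamma)R(u-v)\,\Phi .$$
This operator is a combination of the five boundary tiles. We show that, with unnormalised operators, it equals $c\,\check K(u;\gamma')$, where $c=\sin(u-v-\lambda)\sin(u+v+\lambda)$.

The identity
$$\big(\sin(x+\lambda)\pm b\big)\big(\sin(x-\lambda)\pm b\big)=\sin x\,(\sin x\pm b)$$
gives $a(\pm u,\cos v)\,a(\pm u,\gamma)=c\,a(\pm u,\gamma')$. Summing along the Ising chain of three tiles, we see that the two operators have the same total weight for each occupation of the two sides. The normalisations agree for the same reason.

It remains to compare the weight of the line joining the two sides. We follow the states in which this line avoids the boundary and the added site ends up linked to the boundary. Their weight is
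$$\sin(u+v+\lambda)\,\big(bk_1+\rho\,(k_0+k_2)\big),\qquad \rho=\sin(u-v+\lambda).$$
With $t=\sin(u+v+2\lambda)$ we have $k_1=b(t-\rho)$ and $k_0+k_2=b^2-\rho t$. The bracket is therefore
$$t(b^2-\rho^2)=t\sin(u-v)\sin(u-v-\lambda).$$
Since $\gamma'^2-c_+^2=t\sin(u-v)$, the weight is $c\,(\gamma'^2-c_+^2)$, as required. $\square$

## Appendix B. Poles and degree of the interpolant

By Step 1, the reflection introduces no denominators. The poles of (7) therefore come from the operators $R(v\pm\theta_k)$ and from
$$p(v)-p(v')=-4\sin\tfrac{v-v'}2\,\sin\tfrac{v+v'-4\lambda}2 .$$
Modulo $2\pi$ there are three kinds of hyperplane to consider, with $1\le i<j\le L$ in the first and third.

**(i) $\pm\theta_i\pm\theta_j\in\{0,\lambda\}$.** Each of these contains a physical point with $u=\pi/2$. There $P_L$ is regular, and hence so is $\Psi_L$.

**(ii) $\theta_j\in\{0,\pi\}$.** The pole is at most simple, and by (3) we may take $j=L$. Since $K(0;\gamma)=K(\pi;\gamma)=1$, the right boundary equation says that the residue equals its own negative. It therefore vanishes.

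**(iii) $\pm\theta_i\pm\theta_j=4\lambda$.** Move site $i$ to the left end and reflect it if necessary. Reflect site $j$ at the right end if necessary, and move it to position $2$. The two sites are never exchanged with each other, so all these operators are regular and invertible at a generic point of the hyperplane. We may thus assume $\theta_1+\theta_2=4\lambda$.

On this hyperplane only the nodes $p(\theta_1)$ and $p(\theta_2)$ collide, and they do so to first order. Their two values vanish through the prefactor in (6). No operator $R$ occurring in any node value is singular, because the only non-generic argument is $-\theta_1-\theta_2\equiv2\lambda$. So there is no pole.

For the degree, let $|z_j|^{\pm1}=N\to\infty$ with the other variables generic. The operators $R$ and $K$ stay bounded.

For $v\neq\pm\theta_j$, the value $\Psi_v^\ell$ is $O(N^L)$ by (6), and its coefficient in (7) is $O(1)$. For $v=\pm\theta_j$, the value is $O(N^{2L-1})$ and its coefficient is $O(N^{2-2L})$. Hence $\Psi_L=O(N^L)$. $\square$

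## Appendix C. Proof of Lemma 3

We fix the configuration outside the tile. Let $h_0$ be the contribution to $h$ of the crossing paths which avoid the tile.

### C.1. Rhombus

Number the sides anticlockwise, with directions proportional to $1,e^{\mathrm i\alpha},-1,-e^{\mathrm i\alpha}$. An odd number of them are occupied from outside.

If one side is occupied, then $f$ does not depend on the position of the disorder. Opposite positions have equal weights and opposite directions, so the sum vanishes.

Otherwise we may assume that sides $1,2,3$ are occupied. Let $f_k$ be the value of $f$ when the disorder is joined to the $k$th outside path and the other two paths are joined to each other. The coefficients of $f_1,f_2,f_3$ are
$$b-e^{\mathrm i\alpha}\sin(2\lambda-\alpha),\qquad e^{\mathrm i\alpha}\sin\alpha,\qquad -b-e^{\mathrm i\alpha}\sin(\alpha-\lambda).$$
They equal $e^{\mathrm i\alpha}\sin\alpha$ times $e^{-2\mathrm i\lambda},\,1,\,e^{2\mathrm i\lambda}$. The sum therefore vanishes if the $f_k$ are equal, or if they form an anticlockwise equilateral triangle.

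The $f_k$ are equal if two of the paths are joined outside the tile, or if all three end on the same boundary. In the remaining cases, up to cyclic order, the values $f_k-h_0$ are
$$\big(\tfrac12+\mathrm ib,\ -\tfrac12+\mathrm ib,\ 0\big)\qquad\text{or}\qquad\big(\mathrm ib,\ -\tfrac12,\ \tfrac12\big),$$
according as two paths end on the left or on the right. Both are such triangles.

### C.2. Triangle

On the right boundary, let $F_+$ and $F_-$ be the contributions to $\langle f\rangle_e$ from the upper and lower side. We must show that
$$\cos u\,\operatorname{Re}(F_+-F_-)-\sin u\,\operatorname{Im}(F_++F_-)+\gamma\,J(x_+,x_-)$$
vanishes for each outside configuration.

The two positions of the disorder have the same total weight. This shows that $m$ is well defined and that $h_0$ cancels.

If no outside path from the triangle reaches the left boundary, every term is zero. Up to a horizontal reflection, three cases remain.

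| upper path | lower path | contribution |
|---|---|---|
| to the left | absent | $\frac12k_2\cos u-b(2k_0+k_2)\sin u+\gamma k_1$ |
| to the left | to the right | $k_1(\frac12\cos u-b\sin u)+\gamma k_2$ |
| to the left | to the left | $k_1(\cos u-2b\sin u)+2\gamma k_2$ |

All three vanish, because $c_+=\frac12\cos u-b\sin u$.

A half-turn exchanges the two boundaries, reverses each $d_e$, and sends $f$ to $\mathrm ib-f$. The directions of $x_+o$ and $ox_-$ on the left add up to $-2\mathrm i\sin u$. The relation on the left therefore follows from the one on the right. $\square$
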